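\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\kT}{k_{\mathrm B}T}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}[1]{\mathrm{#1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{No more taking orders: Computing the equilibrium landscape of many nucleic acid strands without enumerating strand orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

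\begin{abstract}
The equilibrium behaviour of interacting DNA or RNA strands is described by the partition function of the nearest neighbour model. Shalaby and Woods [arXiv, 2026] showed that its \emph{magnifiable} version, from which the whole energy landscape can be read, is computable in $\Oh(N^3(c-1)!)$ time for $c=\Oh(1)$ strands with $N$ bases. They asked whether the factorial can be avoided, and whether $c$ can be allowed to grow.

We answer both questions positively, and also lower the exponent of $N$. For any number of strands, with rotational symmetry and interior loops of every size included, we compute the magnifiable partition function in $\Oh(2^c c^2N^{\omega+\eta})$ time and $\Oh(cN^2)$ space. Here $\omega<2.372$ is the exponent of matrix multiplication and $\eta>0$ is arbitrary. Further:
\begin{itemize}
\item The same bounds hold for minimum free energy and density of states.
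\item If the $t$-th sequence is present in $n_t$ copies, $2^c$ improves to $\prod_t(n_t+1)$. So the time is polynomial for $\Oh(\log N)$ strands, and for any number of copies of $\Oh(1)$ sequences.
\item The exponent $\omega$ is optimal among arithmetic circuits that work for all loop energy tables.
\item The best possible base of the exponential in $c$ is exactly the best possible base for counting exact covers. We do not determine whether that base is less than $2$.
\end{itemize}
\end{abstract}

\section{Introduction}

A collection of DNA or RNA strands can bind together in exponentially many ways, and predicting which of them occur at equilibrium is a basic task in nucleic acid design. Designed systems often have many strands, frequently with repeated sequences. The cost of prediction as a function of the number of strands therefore matters as much as its cost as a function of their length.

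\subsection{Background: the nearest neighbour model and magnification}

A secondary structure $S$ is a set of base pairs. In the nearest neighbour model its free energy $\Delta G(S)$ is a sum of local loop energies, an association term, and a penalty $\kT\log R$ if $S$ has rotational symmetry of degree $R$. Summing over the ensemble $\Omega$ of connected unpseudoknotted structures gives the \emph{magnified partition function}
\begin{equation}\label{eq:Q}
Q_\alpha=\sum_{S\in\Omega}\mathrm e^{-\alpha\Delta G(S)/\kT}.
\end{equation}
The usual partition function is $Q_1$. McCaskill~\cite{mccaskill} computed it for one strand, and Dirks, Bois, Schaeffer, Winfree and Pierce~\cite{dirks} for $c=\Oh(1)$ strands. Ducloz, Shalaby and Woods~\cite{ducloz} introduced the parameter $\alpha$. Shalaby and Woods~\cite{SW26} then computed $Q_\alpha$ in $\Oh(N^3(c-1)!)$ time and $\Oh(N^2)$ space. They also showed that a single large $\alpha$ reveals the minimum free energy (MFE) and the density of states (\#SSEL).

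\subsection{The challenge of strand orderings, and the cubic term}

The algorithms of~\cite{dirks,SW25,SW26} run once for each circular ordering of the strands, which accounts for the factor $(c-1)!$. Some superpolynomial growth is expected: for unbounded $c$, and in the simpler base pair matching (BPM) model, MFE is NP-hard~\cite{condon} and the partition function is \#P-hard~\cite{ducloz}.

The closest earlier work on removing the factorial is by Boehmer, Berkemer, Will and Ponty~\cite{boehmer}. In the BPM model they replace it by $3^c$, using dynamic programming over subsets of strands. They also give a polynomial time algorithm for a \emph{strand soup}, in which each sequence is in unlimited supply. Questions 3 and 4 of~\cite[Future work]{SW26} ask whether the factorial can be improved in the nearest neighbour model, and whether polynomial time is possible beyond $c=\Oh(1)$.

For one strand, Valiant's parsing technique~\cite{valiant} is known to give the partition function in matrix multiplication time; see Zakov, Tsur and Ziv-Ukelson~\cite{zakov}. We need it for many strands, with the symmetry penalty magnified, and with no cap on the size of interior loops. Table~\ref{table} summarises the outcome.

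\begin{table}[t]\centering\small
\begin{tabular}{l||l|l}
Input type & One run per ordering~\cite{SW26} & This paper\\\hline\hline
$c=\Oh(1)$ strands & $\Oh(N^3)$ & $\Oh(N^{\omega+\eta})$\\\hline
$c=\Oh(\log N)$ strands & $N^{\Oh(\log\log N)}$ & $N^{\Oh(1)}$\\\hline
$m=\Oh(1)$ sequences, any $c$ & $\Oh(N^3m^c)$ & $\Oh(c^{m+2}L^{\omega+\eta})$\\\hline
Arbitrary & $\Oh(N^3(c-1)!)$ & $\Oh(2^cc^2N^{\omega+\eta})$
\end{tabular}
\caption{Unit-cost running times for the magnifiable partition function, MFE and \#SSEL in the nearest neighbour model. $L\le N$ is the total length of the distinct sequences. The results of~\cite{SW26} are stated for $c=\Oh(1)$; the other entries of that column count the orderings.}\label{table}
\end{table}

\subsection{Main results}

A system consists of distinct sequences $s_1,\dots,s_m$, with $n_t\ge1$ copies of $s_t$. We write
\[
c=\sum_t n_t,\qquad N=\sum_t n_t|s_t|,\qquad L=\sum_t|s_t|\le N,\qquad
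\Lambda=\prod_t(n_t+1)\le\min\{2^c,(c+1)^m\}.
\]
Throughout, $\eta>0$ is an arbitrary constant and $\omega$ is the exponent of matrix multiplication in characteristic zero. It is known that $\omega<2.372$~\cite{alman}, and a recent preprint gives $\omega\le 9/4$~\cite{openai}.

\begin{theorem}\label{thm:main}
For every system and every real $\alpha$, the magnified partition function $Q_\alpha$ of the unpseudoknotted nearest neighbour model can be computed in $\Oh(\Lambda c^2L^{\omega+\eta})$ time and $\Oh(cL^2)$ space.
\end{theorem}

Time is counted at unit cost per arithmetic operation, as in~\cite{SW26}. For $c=\Oh(1)$ the bounds are $\Oh(N^{\omega+\eta})$ time and $\Oh(N^2)$ space. The proof occupies Sections~\ref{sec:strategy}--\ref{sec:fast}.

The \emph{landscape} of a system is the number of structures of each energy and each symmetry degree. It determines MFE and \#SSEL. Under the usual precision assumption (Remark~\ref{rem:precision}), Section~\ref{sec:apps} proves:

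\begin{theorem}\label{thm:landscape}
The landscape can be computed
\begin{enumerate}
\item[(a)] within the time and working space of Theorem~\ref{thm:main}, at unit cost with integer division;
\item[(b)] with $\Oh(\Lambda c^2L^{\omega+\eta}N^2)$ operations on $\Oh(\log N)$-bit words, in polynomial space.
\end{enumerate}
Both bounds are polynomial if $c=\Oh(\log N)$ or $m=\Oh(1)$, and are $2^{\Oh(N/\log N)}$ for every system.
\end{theorem}

Section~\ref{sec:optimal} shows how far the two main factors could be improved.

\begin{theorem}\label{thm:omega}
There are systems of three strands, with $N$ arbitrarily large, for which every arithmetic circuit that computes $Q_1$ from the Boltzmann factors of the loop energy parameters has size $\Omega(N^\omega)$.
\end{theorem}

\textsc{\#Exact Cover} asks, given a family $\cF$ of nonempty subsets of $\{1,\dots,n\}$, how many subfamilies partition $\{1,\dots,n\}$. Let $\beta_{\rm EC}$ be the infimum of all $\beta\ge1$ for which it can be solved in time $\beta^n(n+|\cF|)^{\Oh(1)}$. For a fixed energy table, let $\beta_{\rm NN}$ be the infimum of all $\beta\ge1$ for which the landscape can be computed in time $\beta^cN^{\Oh(1)}$. Both refer to Turing machine time, and the polynomials may depend on $\beta$.

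\begin{theorem}\label{thm:base}
For every polynomial time computable energy table satisfying the precision assumption, $\beta_{\rm NN}\le\beta_{\rm EC}$. There is such a table for which $\beta_{\rm NN}=\beta_{\rm EC}$.
\end{theorem}

\subsection{Paper structure and key ideas}

Section~\ref{sec:def} has the definitions. The algorithm then rests on three ideas.

\begin{enumerate}
\item \emph{A symmetric structure is a smaller structure with a marked loop} (Section~\ref{sec:strategy}). Decomposing by symmetry degree follows~\cite{boehmer,SW26}, and the central loop of a symmetric structure is from~\cite{SW25}. Instead of cutting the structure into slices, we take its quotient by the rotation, as in the enumeration of planar maps~\cite{liskovets}. The marking can be absorbed into the loop weights, so no recursion specific to symmetry is needed.

\item \emph{Sum over the soup, then extract a coefficient} (Section~\ref{sec:soup}). With unlimited copies of each sequence, a subproblem need not remember which strands it used~\cite{boehmer}. We give each sequence a variable and recover the prescribed copy numbers by inclusion--exclusion, in the manner of Karp~\cite{karp}.

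\item \emph{Every term is a matrix product or a convolution} (Section~\ref{sec:fast}). Multiloops and exterior loops give matrix products, and interior loops give two-dimensional convolutions. We schedule the convolutions inside Valiant's recursion, in the style of relaxed power series multiplication~\cite{hoeven}.
\end{enumerate}

\subsection{Future work}

\begin{enumerate}
\item The main question we leave open is whether $2^c$ can be replaced by $\beta^c$ for some $\beta<2$. For the landscape problem over all tables, Theorem~\ref{thm:base} makes this equivalent to $\beta_{\rm EC}<2$, which to our knowledge is open. The recent refutations of the Set Cover Conjecture~\cite{chen,koana} concern small sets, and Curticapean's faster algorithm~\cite{curticapean} is specific to the permanent. By Lemma~\ref{lem:extract}, $\beta_{\rm EC}<2$ would also give an exponential improvement on the $2^{n-\Omega(\sqrt n)}$ bound for counting directed Hamiltonian cycles~\cite{li}.
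\item Our lower bounds use artificial energy tables. Do they hold for the experimentally measured ones?
\item As in~\cite{SW26}, we obtain the MFE value but not an MFE structure. Can a structure be found within the same bounds?
\item Our algorithm subtracts, so its operation count says nothing about floating point accuracy. Is there a numerically stable version?
\end{enumerate}

\section{Definition of multi-stranded systems}\label{sec:def}

\subsection{Rooted structures, loops and symmetry}

Sequences are nonempty words over $\{\bs A,\bs C,\bs G,\bs T\}$, and the complementary pairs are $\bs A$--$\bs T$ and $\bs C$--$\bs G$. Given a word $\tau=\tau_1\cdots\tau_k$ over $\{1,\dots,m\}$, place the strands $s_{\tau_1},\dots,s_{\tau_k}$ in order around a circle, with their bases evenly spaced. The gap that follows the last base of a strand is a \emph{nick}. Every other gap is a \emph{bond}.

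\begin{definition}[Rooted structure]
A \emph{pairing} on $\tau$ is a set $S$ of disjoint pairs of complementary bases whose chords do not cross. It is a \emph{rooted structure} if the pairs and bonds form a connected graph on the bases. Its \emph{content} is the vector that counts the occurrences of $1,\dots,m$ in $\tau$.
\end{definition}

Moving the first strand to the end defines an action of $\mathbb Z_c$ on the rooted structures of content $\bn=(n_1,\dots,n_m)$. The physical ensemble $\Omega$ is the set of orbits, and the \emph{symmetry degree} $\Rmax(S)$ is the order of the stabiliser. This is the ensemble of~\cite{dirks,SW26}, because a connected unpseudoknotted structure has exactly one crossing-free circular ordering~\cite[Theorem~2.1]{dirks}.

The chords of a pairing cut the disc into regions called \emph{loops}, and each gap lies on exactly one loop. The loops form a tree whose edges are the pairs. A loop is \emph{exterior} if it contains a nick. The boundary of any other loop alternates between $d\ge1$ pairs and $d$ \emph{sides}. A side is a substring of a strand whose two end bases are paired and whose other bases are unpaired. We identify such a loop with the cyclic sequence of its sides.

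The following criterion underlies the recursions of~\cite{dirks}.

\begin{lemma}\label{lem:connected}
A pairing is connected if and only if no loop contains two nicks.
\end{lemma}
\begin{proof}
Suppose there are $n$ bases, $k$ nicks and $h$ exterior loops. The plane graph of pairs and bonds has $n$ vertices and $n-k+|S|$ edges. Its faces are the $|S|+1-h$ non-exterior loops and one outer face. By Euler's formula it has $k-h+1$ components. This is $1$ exactly when the nicks lie in different loops.
\end{proof}

\subsection{The nearest neighbour energy model}

\begin{definition}[Nearest neighbour model]\label{def:NN}
The free energy of $S\in\Omega$ is
\[
\Delta G(S)=\sum_{\text{loops }l}\Delta G(l)+(c-1)\Delta G^{\rm assoc}+\kT\log\Rmax(S).
\]
Exterior loops have energy $0$. The energy of any other loop, with $d$ pairs, has the following form.
\begin{itemize}
\item \emph{Hairpins} ($d=1$): any function of the side.
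\item \emph{Two-pair loops} ($d=2$; stacks, bulges and interior loops): any function of the lengths of the two sides and of the first two and last two letters of each side.
\item \emph{Multiloops} ($d\ge3$) with $\ell$ unpaired bases: $\Delta G^{\rm multi}_{\rm init}+d\,\Delta G^{\rm multi}_{\rm bp}+\ell\,\Delta G^{\rm multi}_{\rm nt}$.
\end{itemize}
Hairpins and two-pair loops may be forbidden by giving them energy $+\infty$. Structures containing them are left out of all sums and counts.
\end{definition}

The cubic bound of~\cite{SW26} also needs a restriction on two-pair loops: it uses the method of~\cite{DP03}, in which the length dependence is a size term plus an asymmetry term. We allow any dependence on the two lengths. A window of any constant number of letters could replace the window of two without changing our proofs.

It is convenient to work with weights rather than energies.

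\begin{definition}[Weighting]\label{def:weighting}
A \emph{weighting} over a commutative $\mathbb Q$-algebra $K$ gives each loop $l$ a value $w(l)\in K$. Exterior loops have weight $1$. The weights of hairpins and two-pair loops are functions of the data in Definition~\ref{def:NN}. A multiloop has weight $ab^du^\ell$, for fixed $a,b,u\in K$. We put $w(S)=\prod_l w(l)$.
\end{definition}

The \emph{Boltzmann weighting} is $w(l)=\mathrm e^{-\alpha\Delta G(l)/\kT}$, with $w(l)=0$ for forbidden loops. A loop energy or an exponential is evaluated in one time step.

\begin{remark}[Precision assumption]\label{rem:precision}
For Theorems~\ref{thm:landscape} and~\ref{thm:base} only, we assume that finite loop energies and the multiloop parameters are integer multiples of a constant $\varepsilon>0$. We also assume that a finite loop energy is at most linear, in absolute value, in the number of bases of the loop. Then $\sum_l\Delta G(l)=e\varepsilon$ for an integer $e$ with $|e|\le e_{\max}=\Oh(N)$. The \emph{landscape} is the table of the numbers $\cN(e,R)$ of structures with this value of $e$ and with $\Rmax=R$. Since $R$ is a separate index, the term $\kT\log R$ is never rounded.
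\end{remark}

\section{Strategy: symmetry by marking a loop}\label{sec:strategy}

Fix a weighting $w$. For $k\ge1$ define the \emph{soup polynomial}
\[
F^w_k(x_1,\dots,x_m)=\sum_{\tau\in\{1,\dots,m\}^k}\ \sum_{\text{rooted structures $S$ on }\tau}w(S)\,x_{\tau_1}\cdots x_{\tau_k}.
\]
It is homogeneous of degree $k$. We write $[x^{\bn}]$ for the coefficient of $x_1^{n_1}\cdots x_m^{n_m}$.

\begin{tcolorbox}[colback=blue!5!white,colframe=blue!65!black,title={Strategy: proof overview of Theorem~\ref{thm:main}}]
\begin{enumerate}
\item Express $Q_\alpha$ through sums $W_R$ over rooted structures that are fixed by a rotation of order $R$ (Lemma~\ref{lem:mobius}).
\item Express each $W_R$ as one coefficient of a soup polynomial (Lemmas~\ref{lem:quotient} and~\ref{lem:mark}).
\item Obtain that coefficient from at most $\Lambda$ values of the polynomial (Lemma~\ref{lem:difference}).
\item Compute each value in matrix multiplication time (Lemmas~\ref{lem:recursion}--\ref{lem:evaluate}).
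\end{enumerate}
\end{tcolorbox}

\subsection{Separating the symmetry degrees}

Let $g=\gcd(n_1,\dots,n_m)$. If a rooted structure is fixed by the subgroup of $\mathbb Z_c$ of order $R$, then its word $\tau$ is an $R$-th power, so $R\mid g$. For $R\mid g$, let $W_R$ be the total weight of the rooted structures of content $\bn$ fixed by this subgroup. Let $P_R$ be the total weight of the structures in $\Omega$ with $\Rmax=R$.

\begin{lemma}\label{lem:mobius}
With $\mu$ the M\"obius function,
\begin{equation}\label{eq:PR}
P_R=\frac Rc\sum_{d\mid g/R}\mu(d)\,W_{Rd}.
\end{equation}
For the Boltzmann weighting,
\begin{equation}\label{eq:QP}
Q_\alpha=\mathrm e^{-\alpha(c-1)\Delta G^{\rm assoc}/\kT}\sum_{R\mid g}R^{-\alpha}P_R.
\end{equation}
\end{lemma}
\begin{proof}
An orbit with symmetry degree $R'$ consists of $c/R'$ rooted structures of equal weight. They are fixed by the subgroup of order $R$ exactly when $R\mid R'$. Hence $W_R=\sum_{R\mid R'\mid g}(c/R')P_{R'}$, and M\"obius inversion gives~\eqref{eq:PR}. Equation~\eqref{eq:QP} is~\eqref{eq:Q} grouped by symmetry degree.
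\end{proof}

\subsection{The quotient of a symmetric structure}

For a non-exterior loop $l$, let $l^{(R)}$ be the loop whose cyclic sequence of sides is that of $l$ repeated $R$ times.

\begin{lemma}\label{lem:quotient}
Let $R\ge2$ and let $\upsilon$ be a word over $\{1,\dots,m\}$. The rooted structures $S$ on $\upsilon^R$ that are fixed by rotation through $2\pi/R$ are in bijection with the pairs $(S',l_0)$, where $S'$ is a rooted structure on $\upsilon$ and $l_0$ is a non-exterior loop of $S'$. The loops of $S$ are $l_0^{(R)}$ and $R$ copies of every other loop of $S'$.
\end{lemma}
\begin{proof}
We first ignore connectivity. Take any pairing $S'$ on $\upsilon$ and any loop $l_0$. Draw the pairs as disjoint curves in the complex unit disc, with the centre inside $l_0$, and take the preimage under $\zeta\mapsto\zeta^R$. This is an invariant pairing $S$ on $\upsilon^R$. A loop other than $l_0$ is a disc that avoids the centre, so it lifts to $R$ copies. The loop $l_0$ lifts to one loop whose boundary covers that of $l_0$ exactly $R$ times.

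Let $\upsilon$ have $N'$ bases. A pair $\{i,j\}$ of $S'$ with $i<j$ lifts to the rotations of $\{i,j\}$ or to the rotations of $\{j,i+N'\}$, according to the side of the pair on which $l_0$ lies. So $S$ depends only on $(S',l_0)$. The map is injective, since $S'$ is $S$ read modulo $N'$, and any two loops of $S'$ are separated by a pair.

For surjectivity, draw an invariant pairing $S$ with straight chords. No chord passes through the centre. Otherwise it would meet its image under the rotation, and so equal it. The rotation, which preserves letters, would then exchange two complementary bases. It follows that every chord is disjoint from its images under the nontrivial rotations. So $\zeta\mapsto\zeta^R$ maps the chords to simple curves, one for each orbit, and these curves are disjoint and avoid the centre. They form a pairing $S'$, and $S$ is the lift of $S'$ with $l_0$ the loop containing the centre.

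Finally, the lift of $l_0$ has $R\ge2$ times as many nicks as $l_0$. By Lemma~\ref{lem:connected}, $S$ is connected if and only if $S'$ is connected and $l_0$ has no nick.
\end{proof}

\begin{lemma}\label{lem:mark}
We have $W_1=[x^{\bn}]F^w_c$. For $R\ge2$, give each non-exterior loop the weight
\[
w_R(l)=w(l)^R+\delta\,w(l^{(R)})\ \in K[\delta]/(\delta^2).
\]
Then $w_R$ is a weighting, and if $R\mid g$ then $W_R$ is the coefficient of $\delta$ in $[x^{\bn/R}]F^{w_R}_{c/R}$.
\end{lemma}
\begin{proof}
The first claim holds by definition. We check that $w_R$ has the form required by Definition~\ref{def:weighting}. For hairpins there is nothing to check. If $l$ is a two-pair loop with $\ell$ unpaired bases, then $l^{(R)}$ is a multiloop of weight $ab^{2R}u^{R\ell}$, which depends only on the side lengths. If $l$ is a multiloop, then
\[
w_R(l)=(a^R+\delta a)\,(b^R)^d\,(u^R)^\ell .
\]
The coefficient of $\delta$ in $w_R(S')$ is $\sum_{l_0}w(l_0^{(R)})\prod_{l\ne l_0}w(l)^R$, where $l_0$ ranges over the non-exterior loops. By Lemma~\ref{lem:quotient}, this is the total weight of the symmetric structures with quotient $S'$.
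\end{proof}

\begin{example}
Take two copies of $\bs{AT}$, and let $y$ be the weight of the stack they can form. Two rooted structures have one pair and one has two pairs, so $W_1=2+y$. The only quotient is one strand with its two bases paired and its hairpin marked, and this hairpin lifts to the stack. So $W_2=y$, even if the hairpin itself is forbidden. Equation~\eqref{eq:PR} gives $P_1=1$ and $P_2=y$.
\end{example}

\section{Strand soup: all orderings at once}\label{sec:soup}

\subsection{Recovering the copy numbers}

\begin{lemma}\label{lem:difference}
If $F$ is homogeneous of degree $n_1+\dots+n_m$, then
\[
[x^{\bn}]F=\sum_{j_1=0}^{n_1}\cdots\sum_{j_m=0}^{n_m}F(j_1,\dots,j_m)\prod_{t=1}^m\frac{(-1)^{n_t-j_t}}{j_t!\,(n_t-j_t)!}.
\]
\end{lemma}
\begin{proof}
The sum $\sum_{j}(-1)^{n-j}\binom nj j^d$ is $0$ for $d<n$ and $n!$ for $d=n$. By homogeneity, every monomial of $F$ other than $x^{\bn}$ has degree less than $n_t$ in some $x_t$.
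\end{proof}

\subsection{Recursions for the soup polynomial}

Number the positions of $s_1\cdots s_m$ from $1$ to $L$. A \emph{fragment} is a walk on these positions in which each step is either a bond $i\to i+1$ inside a sequence, or a nick from the last position of any sequence to the first position of any sequence. A nick that enters $s_t$ has weight $zx_t$, where $z$ is a formal variable. A fragment spells a suffix of a strand, some whole strands and a prefix of a strand, or else a substring of one strand.

All matrices below are $L\times L$, with entries that are power series in $z$. Let $B(i,j)$ be the total weight of all fragments from $i$ to $j$, each equipped with a pairing in which its first and last bases are paired with each other and no enclosed loop has two nicks. The weight is the product of the weights of the nicks and of the enclosed loops. We use the following known quantities.
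\begin{itemize}
\item $J(i,j)=1$ if $i\to j$ is a bond, and $J(i,j)=0$ otherwise.
\item $U=\sum_{\ell\ge0}u^\ell J^{\ell+1}$ describes one side of a multiloop.
\item $H(i,j)$ is the weight of the hairpin with side $i,\dots,j$ if $i<j$ lie in one sequence, and $0$ otherwise.
\item $\chi(i,j)=1$ if the letters at $i$ and $j$ are complementary, and $\chi(i,j)=0$ otherwise.
\item The column vector $\mathbf v$ has a $1$ at the last position of each sequence, and the row vector $\mathbf f$ has $x_t$ at the first position of $s_t$. Their other entries are $0$. Thus $z\mathbf v\mathbf f$ describes a nick.
\end{itemize}
For two-pair loops define
\begin{equation}\label{eq:Phi}
\Phi(B)(i,j)=\sum_{i',j'}\gamma_{\sigma(i,j),\,\sigma'(i',j')}(i'-i,\ j-j')\,B(i',j').
\end{equation}
The sum is over $i'>i$ in the sequence of $i$, and $j'<j$ in the sequence of $j$. Here $\sigma(i,j)$ lists the letters at $i,i+1,j-1,j$, and $\sigma'(i',j')$ lists those at $i'-1,i',j',j'+1$. The value of $\gamma$ is the weight of the two-pair loop with these data. Finally put
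\begin{gather*}
A=b\,BU,\qquad M=\sum_{r\ge1}A^r,\qquad M'=\sum_{r\ge2}A^r,\\
E=J\sum_{r\ge0}\big((I+B)J\big)^r,\qquad E_1=E(I+B),\qquad E_2=(I+B)E .
\end{gather*}
These series converge formally, because the $z^0$ coefficients of $B$, $J$ and $U$ are strictly upper triangular.

\begin{lemma}\label{lem:recursion}
With $\odot$ denoting the entrywise product,
\begin{gather}
A=b\,BU,\qquad M'=AM,\qquad M=A+M',\label{eq:r1}\\
E=J+JE_2,\qquad E_1=E+EB,\qquad E_2=E+BE,\label{eq:r2}\\
B=\chi\odot\Big(H+\Phi(B)+ab\,UM'+z\,(I+E_1)\,\mathbf v\mathbf f\,(I+E_2)\Big).\label{eq:r3}
\end{gather}
Moreover, $F^w_k$ is the coefficient of $z^{k-1}$ in $\mathbf f\,(I+B)(I+E_1)\,\mathbf v$.
\end{lemma}
\begin{proof}
Equations~\eqref{eq:r1} and~\eqref{eq:r2} follow from the definitions, as do
\[
I+E_1=\sum_{r\ge0}\big(J(I+B)\big)^r\qquad\text{and}\qquad I+E_2=\sum_{r\ge0}\big((I+B)J\big)^r .
\]
For~\eqref{eq:r3}, follow the boundary of the loop closed by the outermost pair, from $i$ to $j$. It alternates between gaps and \emph{items}, and it starts and ends with a gap. An item is either an unpaired base, described by $I$, or a pair together with everything it encloses, described by $B$. This decomposition is unique, the items can be chosen independently, and their weights multiply.

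If one gap is a nick, then all other gaps are bonds and the loop has weight $1$. The parts before and after the nick sum to $I+E_1$ and $I+E_2$, which gives the last term. Otherwise all gaps are bonds. If no item is a pair we get $H$, and if exactly one is we get $\Phi(B)$. If $r\ge2$ items are pairs we get $ab\,UA^r$, and these terms sum to $ab\,UM'$.

A rooted structure with $k$ strands is a fragment with $k-1$ nicks, from a first position to a last position, together with a pairing. By Lemma~\ref{lem:connected}, no loop has two nicks. In particular, the loop containing the nick that closes the circle consists of items joined by bonds. This gives the formula for $F^w_k$, with $\mathbf f$ supplying the variable of the first strand.
\end{proof}

\section{Solving the recursions in matrix multiplication time}\label{sec:fast}

We use two standard facts; see~\cite{BCS}. Over any commutative $\mathbb Q$-algebra, two $s\times s$ matrices can be multiplied in $\Oh(s^{\omega+\eta})$ operations and $\Oh(s^2)$ space. Two polynomials of degree $s$ can be multiplied in $\Oh(s^{1+\eta/2})$ operations and $\Oh(s)$ space. Each algorithm applies a fixed bilinear identity with rational coefficients recursively.

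\subsection{Valiant's recursion with convolutions}

\begin{definition}[Triangular system]
A \emph{triangular system} of size $n$ has $\Oh(1)$ unknown strictly upper triangular $n\times n$ matrices $Y_1,Y_2,\dots$, and a partition of $\{1,\dots,n\}$ into intervals called \emph{segments}. For $i<j$, the entry $Y_p(i,j)$ is a given affine function, which may depend on $p,i,j$, of the following quantities:
\begin{itemize}
\item the entries $Y_q(i,j)$ with $q<p$;
\item the \emph{products} $(Y_qY_r)(i,j)$, for any $q,r$;
\item the \emph{convolutions} $\sum\gamma(i'-i,j-j')\,Y_q(i',j')$, for any $q$ and any of $\Oh(1)$ given tables $\gamma$. The sum is over $i<i'<j'<j$ with $i'$ in the segment of $i$ and $j'$ in the segment of $j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:valiant}
A triangular system has a unique solution, which can be computed in $\Oh(n^{\omega+\eta})$ operations and $\Oh(n^2)$ space.
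\end{lemma}
\begin{proof}
Existence and uniqueness follow by induction on $j-i$ and then on $p$. Pad $n$ to a power of two. For each cell $(i,j)$, keep one accumulator for each product and each convolution.

\emph{Order of evaluation.} We use Valiant's recursion in the form given by Okhotin~\cite{okhotin}. Write $\cI_1,\cI_2$ for the first and second halves of a dyadic interval $\cI$. There are two kinds of region, whose children are visited in the order listed.
\begin{itemize}
\item The triangle $\{(i,j)\in\cI^2:i<j\}$ has as children the triangles on $\cI_1$ and $\cI_2$, and the square $\cI_1\times\cI_2$.
\item The square $\cI\times\cJ$ has children $\cI_2\times\cJ_1$, \ $\cI_1\times\cJ_1$, \ $\cI_2\times\cJ_2$, \ $\cI_1\times\cJ_2$.
\end{itemize}
We start from the triangle on $\{1,\dots,n\}$. On reaching a single cell, we evaluate its affine functions in order.

Say that a cell $(i',j')\ne(i,j)$ is \emph{inside} $(i,j)$ if $i\le i'<j'\le j$. Inspecting the smallest region that contains both cells shows that $(i',j')$ is then visited first. The cells of a square are visited consecutively. Hence, when we enter a square $\cI\times\cJ$, every cell that is inside $(\min\cI,\max\cJ)$ and not in the square is finished.

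\emph{Products.} We maintain the following invariant. On entering $\cI\times\cJ$, its product accumulators hold the terms $Y_q(i,h)Y_r(h,j)$ with $\max\cI<h<\min\cJ$. There are no such terms when the parent is a triangle, and the child $\cI_2\times\cJ_1$ inherits the invariant from $\cI\times\cJ$. Before entering $\cI_1\times\cJ_1$ we add the terms with $h\in\cI_2$. Before $\cI_2\times\cJ_2$ we add those with $h\in\cJ_1$. Before $\cI_1\times\cJ_2$ we add those with $h\in\cI_2\cup\cJ_1$. Each addition consists of $\Oh(1)$ products of blocks, and these blocks are finished by the previous paragraph. At a single cell the invariant says that all terms are present.

\emph{Convolutions.} Before entering any child, we add to its cells the contributions of all cells in its earlier siblings. Each contribution is then added exactly once, in the smallest region that contains its source and its target.

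Suppose the parent lies in an $s\times s$ block. Cut the rows and the columns of this block at the segment boundaries. Contributions stay within the resulting rectangles. In an $s'\times s''$ rectangle they form a two-dimensional convolution of $\gamma$ with $Y_q$, where entries outside the earlier siblings are replaced by zero. By Kronecker substitution, this is one product of polynomials of degree $\Oh(s's'')$. The areas of the rectangles sum to $s^2$, so the total cost is $\Oh(s^{2+\eta})$.

\emph{Cost.} For each power of two $s$ there are $\Oh((n/s)^2)$ regions of side $s$, each costing $\Oh(s^{\omega+\eta})$. Since $\omega+\eta>2$, the sum over $s$ is $\Oh(n^{\omega+\eta})$. Work space is reused.
\end{proof}

\subsection{Adding one nick at a time}

\begin{lemma}\label{lem:evaluate}
Given a weighting $w$ and values $x_1,\dots,x_m\in K$, we can compute $F^w_k(x_1,\dots,x_m)$ in $\Oh(k^2L^{\omega+\eta})$ operations in $K$ and $\Oh(kL^2)$ space.
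\end{lemma}
\begin{proof}
Write $Y^{[h]}$ for the coefficient of $z^h$ in a matrix $Y$. For each of the $4^4$ possible values of $\sigma'$, let $B_{\sigma'}$ agree with $B$ at the cells having that value, and be zero elsewhere. By~\eqref{eq:Phi}, each entry of $\Phi(B)$ is a sum of convolutions of these matrices.

Take the unknowns in the order $J,U,A,M',M,E,E_1,E_2,B$, followed by the $B_{\sigma'}$. The known matrices $J$ and $U$ have constant affine functions. Then the $z^0$ part of \eqref{eq:r1}--\eqref{eq:r3} is a triangular system of size $L$, with the sequences as segments.

Now let $h\ge1$, and suppose that all coefficients of lower order are known. Replace each unknown $Y$ by the strictly upper triangular matrix
\[
\widehat Y=\begin{pmatrix}Y^{[0]}&Y^{[h]}\\0&Y^{[0]}\end{pmatrix},
\]
whose diagonal blocks are known. As segments, take the sequences in each of the two copies of $\{1,\dots,L\}$. The upper right block of $\widehat Y\widehat Z$ is $Y^{[0]}Z^{[h]}+Y^{[h]}Z^{[0]}$. This differs from $(YZ)^{[h]}$ by $\sum_{0<r<h}Y^{[r]}Z^{[h-r]}$, which we compute in advance using fewer than $h$ matrix products. The last term of~\eqref{eq:r3} has a factor $z$, so its $z^h$ coefficient can also be computed in advance, in $\Oh(hL^2)$ operations. The convolutions in the upper right block are exactly those needed for $\Phi(B^{[h]})$.

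So the $z^h$ part of the equations is a triangular system of size $2L$, and it costs $\Oh(hL^{\omega+\eta})$ to set up and solve. We do this for all $h<k$ and finish with the last formula of Lemma~\ref{lem:recursion}.
\end{proof}

\subsection{The magnifiable partition function algorithm}

\begin{algorithm}[H]
\caption{Computes $Q_\alpha$ for an arbitrary multi-stranded system.}\label{algo}
\begin{algorithmic}[1]
\For{each divisor $R$ of $g$}
\State Tabulate the Boltzmann weighting $w$ if $R=1$, and the weighting $w_R$ otherwise.
\For{each integer vector $\mathbf j$ with $\mathbf 0\le\mathbf j\le\bn/R$}
\State Evaluate the soup polynomial of degree $c/R$ at $\mathbf j$. \Comment{Lemma~\ref{lem:evaluate}}
\State Add the appropriate multiple to a running sum. \Comment{Lemma~\ref{lem:difference}}
\EndFor
\State Read $W_R$ from the sum. \Comment{Lemma~\ref{lem:mark}}
\EndFor
\State Compute each $P_R$ by~\eqref{eq:PR} and \textbf{return} $Q_\alpha$ by~\eqref{eq:QP}.
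\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{algo} is correct by the lemmas it cites. The relevant part of each weighting has $\Oh(L^2)$ entries, and an operation in $\mathbb R[\delta]/(\delta^2)$ costs $\Oh(1)$ real operations. The divisor $R$ needs at most $\Lambda$ evaluations, each costing $\Oh((c/R)^2L^{\omega+\eta})$. As $\sum_R R^{-2}<2$, the total is $\Oh(\Lambda c^2L^{\omega+\eta})$, which dominates the other steps. All evaluations share the same $\Oh(cL^2)$ space.
\end{proof}

\section{Applications: the full energy landscape}\label{sec:apps}

Part (a) below is the decoding idea of~\cite{SW26}, applied separately to each symmetry degree.

\begin{proof}[Proof of Theorem~\ref{thm:landscape}]
Use the weighting $w(l)=q^{\Delta G(l)/\varepsilon}$, with weight $0$ for forbidden loops. Then
\[
P_R=\sum_{|e|\le e_{\max}}\cN(e,R)\,q^e .
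\]
There are at most $c!$ words $\tau$, and a pairing is determined by labelling each base as opening, closing or unpaired. So every $\cN(e,R)$ is at most $c!\,3^N$.

(a) Run Algorithm~\ref{algo} with $q=c!\,3^N+1$ to get the $P_R$. The numbers $\cN(e,R)$ are the base-$q$ digits of the integer $q^{e_{\max}}P_R$. Reading them for all $R$ takes $\Oh(cN)=\Oh(c^2L)$ operations.

(b) Apart from forming the weights, the computation of $P_R$ divides only by integers up to $c$ and by the finitely many denominators in the two multiplication algorithms. So it is valid modulo every sufficiently large prime $p>\max\{N,2e_{\max}+1\}$. Choose $\Oh(N)$ such primes of $\Oh(\log N)$ bits, with product greater than $c!\,3^N$. For each prime, evaluate $P_R$ at $2e_{\max}+1$ nonzero values of $q$ and interpolate. Then apply the Chinese remainder theorem. This takes $\Oh(N^2)$ runs of the algorithm. Schoolbook interpolation and remaindering cost $\Oh(cN^3)$ in total, which is within the bound because $N\le cL$.

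The polynomial cases follow from $\Lambda\le\min\{2^c,(c+1)^m\}$. For the general bound, there are $\Oh(\sqrt N)$ sequences of length at most $\frac14\log_2N$, and each contributes a factor of at most $N+1$ to $\Lambda$. The longer sequences have at most $4N/\log_2N$ copies in total. Hence $\Lambda=2^{\Oh(N/\log N)}$.
\end{proof}

\section{How far can the bounds be improved?}\label{sec:optimal}

\subsection{The exponent of $N$}

Here an arithmetic circuit uses addition, multiplication and real constants. Its inputs are the weights of the hairpins and two-pair loops and the values $a,b,u$. For $c=\Oh(1)$, Algorithm~\ref{algo} is such a circuit, of size $\Oh(N^{\omega+\eta})$.

We use two known results. If a polynomial has a circuit of size $s$, then all its partial derivatives together have a circuit of size $\Oh(s)$~\cite{baur}. Every circuit for the product of two $k\times k$ matrices has size $\Omega(k^\omega)$, because the rank of this product is at least $k^\omega$ and at most twice the number of multiplications in the circuit~\cite[Chapters 14 and 15]{BCS}.

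\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Take three copies of $\bs G(\bs{AT})^n\bs C$, where $3\mid n$, and let $\Delta G^{\rm assoc}=0$. By Lemma~\ref{lem:mobius}, $Q_1=W_1/3$. Let $Z$ be an $n\times n$ matrix of variables, and substitute as follows.
\begin{itemize}
\item The two-pair loop with sides $\bs G(\bs{AT})^{p-1}\bs A$ and $\bs T(\bs{AT})^{n-q}\bs C$ has weight $Z_{pq}$. We call it an \emph{arm}.
\item All other two-pair loops, and all hairpins, have weight $0$.
\item $a=b=1$ and $u=0$, so a multiloop has weight $1$ if it has no unpaired base, and $0$ otherwise.
\end{itemize}
Each $\bs G$ begins at most one side, so $W_1$ has degree at most $3$ in $Z$.

Consider a structure of nonzero weight with three arms. The loop across the $\bs G$--$\bs C$ pair of an arm contains the nick before that $\bs G$ and the nick after that $\bs C$. By Lemma~\ref{lem:connected} these are the same nick. So the three exterior loops are leaves of the loop tree, each adjacent to an arm. There are no other leaves, and no other nodes of degree two. The tree therefore has exactly one more node, a multiloop adjacent to all three arms.

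This multiloop has no unpaired base. So on strand $r$ the paired $\bs A$ and the paired $\bs T$ belong to the same copy of $\bs{AT}$, say number $p_r$. Every choice of $p_1,p_2,p_3$ gives exactly one such structure, of weight $Z_{p_1p_3}Z_{p_3p_2}Z_{p_2p_1}$. Thus the cubic part of $W_1$ is $\operatorname{tr}(Z^3)$.

A circuit of size $s$ for $Q_1$ gives one of size $\Oh(s)$ for this cubic part, by the standard splitting of gates into homogeneous components. Now substitute
\[
Z=\begin{pmatrix}0&X_1&0\\0&0&X_2\\X_3&0&0\end{pmatrix},\qquad\text{so that}\qquad \operatorname{tr}(Z^3)=3\operatorname{tr}(X_1X_2X_3).
\]
The partial derivatives with respect to the entries of $X_3$ are the entries of $3X_1X_2$. Hence $s=\Omega(n^\omega)=\Omega(N^\omega)$.
\end{proof}

\subsection{From strands to exact covers}

The next lemma uses the depth reduction of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR}. Krauthgamer and Trabelsi~\cite{KT} gave a reduction in the same spirit from Hamiltonicity to set cover.

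\begin{lemma}\label{lem:extract}
Let $\beta>\beta_{\rm EC}$. Given a circuit of size $s$ over $\mathbb F_p$ for a homogeneous polynomial $f(y_1,\dots,y_k)$ of degree $k$, the coefficient of $y_1\cdots y_k$ can be computed in time $\beta^k(skp)^{\Oh(1)}$.
\end{lemma}
\begin{proof}
We first show how to halve the degree of a homogeneous polynomial of degree $d\ge2$. At polynomial cost, make its circuit homogeneous, with fan-in two and with all gates of degree at most $d$. Call a gate \emph{high} if its degree exceeds $d/2$. Call it \emph{critical} if it is a high product gate with no high child.

Replace each critical gate $\kappa$ by a new variable $Z_\kappa$. By induction, every high gate now computes a linear form in the $Z_\kappa$: a high sum gate has two high children, and a non-critical high product gate has exactly one. The coefficient of $Z_\kappa$ in the output is homogeneous of degree $d-\deg\kappa<d/2$. A circuit for it is obtained by setting $Z_\kappa=1$ and the other new variables to $0$. Multiplying this coefficient by the two children of $\kappa$, and summing over $\kappa$, recovers the polynomial. So it is a sum of polynomially many products of three homogeneous factors, each of degree at most $d/2$ and each with a circuit of polynomial size.

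Apply this to $f$ for a constant number $r$ of rounds, leaving factors of degree at most $1$ alone. We obtain $(sk)^{\Oh(1)}$ products $f_1\cdots f_t$, with $t\le3^r$ and $\deg f_i\le\max\{1,k/2^r\}$. The number of multilinear monomials of at most this degree is at most $D=(k+1)2^{h(2^{-r})k}$, where $h$ is the binary entropy function. We expand the multilinear part of each factor gate by gate, in time $D^2(skp)^{\Oh(1)}$. For $X\subseteq\{1,\dots,k\}$, let $f_i(X)$ be the coefficient of $\prod_{j\in X}y_j$ in $f_i$.

The coefficient of $y_1\cdots y_k$ in $f_1\cdots f_t$ is the sum of $\prod_if_i(X_i)$ over the ordered partitions $(X_1,\dots,X_t)$ of $\{1,\dots,k\}$, with empty parts allowed. Fix nonzero $\lambda_1,\dots,\lambda_t\in\mathbb F_p$, and add new elements $*_1,\dots,*_t$ to the universe. The partitions with $f_i(X_i)=\lambda_i$ for all $i$ correspond to the exact covers by the family
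\[
\{X\cup\{*_i\}: 1\le i\le t,\ f_i(X)=\lambda_i\}.
\]
So fewer than $p^t$ instances of \textsc{\#Exact Cover} suffice, each with $k+t$ elements and at most $tD$ sets.

Choose $\beta_0$ with $\beta_{\rm EC}<\beta_0<\beta$. The total time is $\beta_0^kD^{C}(skp)^{\Oh(1)}$, where $C$ depends on $\beta_0$ but not on $r$. Now choose $r$ so large that $\beta_02^{Ch(2^{-r})}\le\beta$.
\end{proof}

\subsection{From exact covers to strands}

Consider the following energy table, with $\varepsilon=1$ and $\Delta G^{\rm assoc}=0$.
\begin{itemize}
\item A two-pair loop with no unpaired base, one of whose sides lies in $\{\bs G,\bs T\}^2$, has energy $-2$. We call it a \emph{good stack}.
\item A hairpin with side $\bs T\,y\,\bs{GA}$, where $y\in\{\bs A,\bs C\}^*$ contains $j$ letters $\bs C$, has energy $-\lfloor j/2\rfloor$. We call it a \emph{good hairpin}.
\item Every other non-exterior loop is \emph{bad} and has energy $+1$.
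\end{itemize}
This table fits Definition~\ref{def:NN} and Remark~\ref{rem:precision}.

\begin{lemma}\label{lem:hard}
From a nonempty instance $\cF$ of \textsc{\#Exact Cover} on $n$ elements, one can construct in polynomial time a system of $n+1$ distinct strands and an integer $e^*$ such that, with this table, $\cN(e^*,1)$ is the number of exact covers.
\end{lemma}
\begin{proof}
Element $v\in\{1,\dots,n\}$ gets the strand $\bs G\bs T^v\bs G$. The last strand, the \emph{hub}, is the concatenation over $X\in\cF$ of the \emph{gadgets}
\[
\bs T\,\Big(\prod_{v\in X}\bs C\bs A^v\bs C\Big)\,\bs{GA}.
\]
We call each displayed factor $\bs C\bs A^v\bs C$ a \emph{site} for $v$. These are the only occurrences of that word in the system. Let $V=\sum_{v=1}^n(v+1)$ be the number of bonds in element strands, and let $\Sigma=\sum_{X\in\cF}|X|$ be the number of sites. Put $e^*=-2V-\Sigma+n$.

The hub has no substring in $\{\bs G,\bs T\}^2$, so every good stack uses a bond of an element strand. Call an element \emph{intact} if all its bonds lie in good stacks. It is then paired, base by base, with one of its sites, which we call \emph{occupied}. The side of a good hairpin is an entire gadget, which we call \emph{closed}. Its energy is minus the number of sites in the gadget, and none of these sites is occupied.

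Suppose that $r$ elements are not intact. Good stacks contribute at least $-2(V-r)$. At least $n-r$ sites are occupied, so good hairpins contribute at least $-(\Sigma-n+r)$. The total energy is therefore at least $e^*+r$ plus the number of bad loops.

It follows that in a structure of energy $e^*$ all elements are intact, no loop is bad, and every unoccupied site lies in a closed gadget. So each gadget is either closed or fully occupied, and the fully occupied gadgets form an exact cover. There are no further pairs. Indeed, such a pair would join two hub bases and close a non-exterior loop within the hub. That loop cannot be bad or a good stack, so it is the hairpin of a closed gadget. Hence the exact cover determines the structure.

Conversely, given an exact cover, pair each element with its site in the chosen gadget, and close all other gadgets. Place the elements after the hub, in the reverse order of their sites. The pairing is connected and has no crossings. Each of its loops is a good stack, a good hairpin or exterior, and its energy is $e^*$. All strands are distinct, so its symmetry degree is $1$.
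\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
As in the proof of Theorem~\ref{thm:landscape}(b), the landscape follows from polynomially many coefficients $[x^{\bn/R}]F$, computed modulo primes $p$ with $c<p\le N^{\Oh(1)}$. Here $F$ is a soup polynomial, or its coefficient of $\delta$, and has degree $k=c/R$. Lemma~\ref{lem:recursion}, evaluated with schoolbook arithmetic, gives a circuit of size $N^{\Oh(1)}$ for $F$.

Replace each $x_t$ by a sum of $n_t/R$ new variables. The coefficient of the product of all $k$ new variables is $\prod_t(n_t/R)!$ times the one we want. So Lemma~\ref{lem:extract} gives $\beta_{\rm NN}\le\beta_{\rm EC}$. For the table above, Lemma~\ref{lem:hard} has $c=n+1$, which gives the reverse inequality.
\end{proof}

\subsubsection*{Declaration of AI use}
This paper, including its proofs, was produced by an AI model. The algorithms have not been implemented.

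\end{document}
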